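\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{The right tail of the Tracy-Widom-$\beta$ distribution\\ from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dumaz and Vir\'ag on the right tail of
the Tracy-Widom $\beta$ distribution, by applying It\^o's formula to one
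explicit function. The argument also identifies the constant: for every
$\beta>0$, as $a\to\infty$,
$$
P(TW_\beta>a)=\frac{\Gamma(\beta/2)}{2\pi(4\beta)^{\beta/2}}\;a^{-\frac34\beta}
\exp\left(-\frac23\beta a^{3/2}\right)\left(1+O(a^{-3/2})\right).
$$
\end{abstract}

\section{Introduction}

Let $\beta>0$. The $\beta$-ensemble consists of $n$ random points
$\lambda_1\ge\dots\ge\lambda_n$ whose joint density is proportional to
$$
e^{-\beta\sum_k\lambda_k^2/4}\prod_{j<k}|\lambda_j-\lambda_k|^\beta .
$$
The variable $n^{1/6}(\lambda_1-2\sqrt n)$ has a limit in law, denoted
$TW_\beta$. This is due to \citet{TW1,TW2} for $\beta=1,2,4$, and to
\citet{RRV} in general. The latter authors also describe the limit through the
diffusion
\begin{equation}\label{SDE}
dX_t=(t-X_t^2)\,dt+\frac{2}{\sqrt\beta}\,dB_t ,
\end{equation}
where $B$ is a standard Brownian motion. Write $\PP_{(a,x)}$ for the law of $X$
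started at time $a$ from $x\in(-\infty,\infty]$, and $T$ for the time at which
it blows up to $-\infty$. The path is finite on $(a,T)$, and is continuous with
values in $[-\infty,\infty]$ up to and including the blow-up. Their
description, as stated in \citet[Theorem 1.7(i)]{BV}, reads
\begin{gather}
P(TW_\beta>a)=\PP_{(a,\infty)}(T<\infty),\label{rep}\\
X_t\sim\sqrt t\ \text{ as } t\to\infty,\quad\text{almost surely on }\{T=\infty\}.
\label{dich}
\end{gather}
These two facts are all that we use about $TW_\beta$.

The exponential rate of the right tail was found by \citet{RRV}. The polynomial
factor is the main theorem of \citet{DV}:
\begin{equation}\label{DVthm}
P(TW_\beta>a)=a^{-3\beta/4}\exp\left(-\frac23\beta a^{3/2}+O\big(\sqrt{\ln a}\big)\right).
\end{equation}
Their proof follows the path of $X$ above, inside and below the parabola
$x^2=t$. It uses two Girsanov transformations and a series of estimates on
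first and last passage times, and treats the upper and lower bounds separately.
Later, \citet{Forrester} and \citet{BN} derived a constant prefactor by
matching with the large deviations of $\lambda_1$, a step that the second of
these papers describes as heuristic. Bounds with the optimal exponential rate
for finite $n$ and for further eigenvalues can be found in \citet{BBBK} and
\citet{Bas}.

In this article we prove the following.

\begin{theorem}\label{main}
For every $\beta>0$, as $a\to\infty$,
$$
P(TW_\beta>a)=\frac{\Gamma(\beta/2)}{2\pi(4\beta)^{\beta/2}}\;a^{-3\beta/4}
\exp\left(-\frac23\beta a^{3/2}\right)\left(1+O(a^{-3/2})\right).
$$
\end{theorem}

This contains \eqref{DVthm}. The constant is the predicted one, and we know of
no earlier proof of it for all $\beta$. For $\beta=1,2,4$ it equals
$1/(4\sqrt\pi)$, $1/(16\pi)$ and $1/(512\pi)$, the values given by the
Painlev\'e formulas \citep[see][Section 1.3]{BN}.

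The blow-up probability solves the backward equation of \eqref{SDE}, as noted
by \citet{BV}. We write down a function that solves this equation up to a
relative error that is integrable in time. Both bounds then follow from It\^o's
formula, with no change of measure and no passage time estimates.

The function is a double integral, modelled on the classical formula for the
mean blow-up time when $t$ is frozen in the drift \citep{FL,Halperin}. Its
inner integral combines a gauge factor with a fractional integral.
Transformations of this type are known symmetries of the quantum Painlev\'e II
equation \citep{Nagoya}, of which the backward equation is a case
\citep{Rumanov}. We check the one identity that we need directly.

Section \ref{s:proof} deduces Theorem \ref{main} from two properties of this
function. They are verified, by calculus alone, in Sections \ref{s:interior}
and \ref{s:boundary}.

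\paragraph{Preliminaries and notation.}
Throughout, $t\ge1$ and
$$
\kappa:=\beta/2,\qquad r:=\sqrt t,\qquad W(t,x):=\kappa\,(tx-x^3/3).
$$
The space-time generator of \eqref{SDE} is
$$
\cL:=\partial_t+(t-x^2)\,\partial_x+\kappa^{-1}\partial_x^2 .
$$
Subscripts on functions are partial derivatives. We fix a smooth
$\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Unless we say otherwise, constants $C$ and those implicit in $O(\cdot)$ depend
only on $\beta$ and $\chi$.

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{The test function}

For $z\ge0$ put $y:=z+r$ and
\begin{gather*}
m_0(t,z):=c(t)\,y^{2\kappa}e^{\theta},\qquad\text{where}\\
c(t):=\frac{\kappa r}{\pi}\,(2r)^{-3\kappa}e^{-\frac43\kappa r^3},\qquad
\theta:=\frac{3\kappa-1}{2r^2y}+\frac{2\kappa-1}{2ry^2}.
\end{gather*}
Since $y\ge r$, we have $\theta=O(r^{-3})$. Let $m(t,z):=\chi(z)\,m_0(t,z)$,
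extended by $0$ to $z<0$. We apply to $m$ the positive integral operator
$$
(\cK \varphi)(t,x):=\int_x^\infty (z-x)^\kappa\, e^{W(t,z)-W(t,x)}\,\varphi(t,z)\,dz .
$$
With $G:=\cK m$ and $f(t):=\Gamma(\kappa)\kappa^{-\kappa}c(t)$, the test
function is
\begin{equation}\label{defh}
h(t,x):=\int_t^\infty f(s)\,ds+\int_x^\infty G(t,w)\,dw .
\end{equation}
It is positive, and nonincreasing in $x$. The first proposition says that $h$
almost solves $\cL h=0$, and the second gives its boundary values.

\begin{propo}\label{p:interior}
The function $h$ is finite and continuous on $[1,\infty)\times[-\infty,\infty]$,
and $C^{1,2}$ for finite $x$. There is a constant $C_0$ such that
$$
|\cL h|\le C_0\,t^{-5/2}\,h\qquad\text{for all } t\ge1,\ x\in\R.
$$
\end{propo}

\begin{propo}\label{p:boundary}
As $t\to\infty$ we have $h(t,0)\to0$,
$$
h(t,-\infty)=1+O(t^{-3/2})\qquad\text{and}\qquad
h(t,\infty)=p(t)\big(1+O(t^{-3/2})\big),
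$$
where
$$
p(t):=\frac{\Gamma(\kappa)}{2\pi(8\kappa)^\kappa}\;t^{-3\kappa/2}\,e^{-\frac43\kappa t^{3/2}}.
$$
\end{propo}

\subsection{Upper and lower bound}

By the two propositions and monotonicity in $x$, the function $h$ is bounded.
Let $\eps(t):=C_0\int_t^\infty s^{-5/2}ds=O(t^{-3/2})$. Proposition
\ref{p:interior} gives
$$
\cL(e^{\eps}h)\le0\le\cL(e^{-\eps}h).
$$
Under $\PP_{(a,\infty)}$ with $a\ge1$, consider the bounded continuous
processes
$$
M^\pm_t:=e^{\pm\eps(t\wedge T)}\,h(t\wedge T,X_{t\wedge T}),\qquad t\ge a .
$$
By It\^o's formula, $M^+$ is a supermartingale and $M^-$ is a submartingale.
(Apply the formula from a time $a'>a$ until $X$ leaves $[-N,N]$, then let
$N\to\infty$ and $a'\downarrow a$ using bounded convergence.)

On $\{T=\infty\}$, \eqref{dich} shows that $X_t\ge0$ for large $t$, so
$h(t,X_t)\le h(t,0)\to0$. On $\{T<\infty\}$ the final values are
$e^{\pm\eps(T)}h(T,-\infty)$, and these are $1+O(a^{-3/2})$ because $T\ge a$.
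Hence both limits $M^\pm_\infty$ have expectation
$(1+O(a^{-3/2}))\,\PP_{(a,\infty)}(T<\infty)$. On the other hand,
$$
\EE M^+_\infty\le e^{\eps(a)}h(a,\infty),\qquad
\EE M^-_\infty\ge e^{-\eps(a)}h(a,\infty).
$$
Together with \eqref{rep} and Proposition \ref{p:boundary}, this gives
$$
P(TW_\beta>a)=p(a)\big(1+O(a^{-3/2})\big),
$$
which is Theorem \ref{main} since $\kappa=\beta/2$. \qed

\section{In the interior}\label{s:interior}

This section proves Proposition \ref{p:interior}. Substituting $z=x+u$, we have
\begin{equation}\label{Gu}
G(t,x)=\int_0^\infty u^\kappa\,Q\;m(t,x+u)\,du,\qquad
Q:=e^{\kappa(tu-x^2u-xu^2-u^3/3)} .
\end{equation}
The derivatives of $m$ grow at most polynomially in $z$, and $Q$ contains the
factor $e^{-\kappa u^3/3}$. So $G$ is smooth, and we may differentiate under
the integral. With $b:=t-x^2$ and $v:=z^2-x^2=u(2x+u)$, in the variables
$(t,x,u)$,
\begin{equation}\label{derivs}
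Q_t=\kappa uQ,\quad Q_x=-\kappa vQ,\quad Q_u=\kappa(b-v)Q,\quad v_x=2u,\quad v_u=2z.
\end{equation}

\subsection{Control for large $|x|$}

\begin{lemma}\label{l:tails}
Let $t$ range over a compact set, on which the constants may depend. As
$x\to+\infty$, the functions $G$, $G_t$, $G_x$ are $O(x^{-2})$ and
$x^2G(t,x)\to f(t)$. As $x\to-\infty$, we have $G=O(x^{-2})$.
\end{lemma}

\begin{proof}
The integrals for $G_t$ and $G_x$ are obtained from \eqref{Gu} by replacing $m$
with $m_t+\kappa um$ and $m_z-\kappa vm$. The functions $m$, $m_t$, $m_z$ are
$O((1+z)^{2\kappa})$ for $z\ge0$. For $x\ge\sqrt{2t}$ substitute $u=s/x^2$.
Then $Q\le e^{-\kappa s/2}$, $u\le s$, $v\le 2s+s^2$ and $1+z\le x(2+s)$, so
all three integrands are bounded by
$$
C\,x^{-2}\,s^\kappa(2+s)^{2\kappa+2}e^{-\kappa s/2}.
$$
This gives the three bounds, and by dominated convergence
$$
x^2G(t,x)\to c(t)\int_0^\infty s^\kappa e^{-\kappa s}\,ds=f(t).
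$$
For $x\le-1$, since $m$ vanishes on $z\le0$, the definition of $\cK$ gives
$G\le C|x|^\kappa e^{-W(t,x)}=C|x|^\kappa e^{\kappa(t|x|-|x|^3/3)}$.
\end{proof}

\subsection{Application of the integral operator}

Define the operators
$$
\cA G:=G_t+(bG)_x+\kappa^{-1}G_{xx},\qquad
\cM m:=m_t+(t-z^2)m_z+\kappa^{-1}m_{zz}+2\kappa z\,m .
$$
The first is what $\cL$ becomes after one differentiation in $x$. The next
lemma exchanges it for the second.

\begin{lemma}\label{l:identity}
We have $\cA(\cK m)=\cK(\cM m)$.
\end{lemma}

\begin{proof}
Let $m$ stand for $m(t,x+u)$, and let $\cA$ act on $(t,x)$ with $u$ fixed. From
\eqref{derivs} and $v/u=2z-u$ we get
\begin{align*}
\frac{\cA(u^\kappa Qm)}{u^\kappa Q}
&=m_t+(b-2v)m_z+\kappa^{-1}m_{zz}+\big(\kappa u-2z-\kappa v(b-v)\big)m,\\
\frac{\partial_u(u^\kappa vQm)}{u^\kappa Q}
&=v\,m_z+\big(\kappa(2z-u)+2z+\kappa v(b-v)\big)m .
\end{align*}
Since $b-v=t-z^2$, the right-hand sides add up to $\cM m$. Multiply by
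$u^\kappa Q$ and integrate over $u>0$. The second line contributes nothing,
because $u^\kappa vQm$ vanishes at $u=0$ and at $u=\infty$.
\end{proof}

\subsection{The exponent}

The equation $\cM m=0$ has an elementary approximate solution, and this is
where the power of $a$ in the theorem is determined.

\begin{lemma}\label{l:approx}
For $z\ge0$ we have $|\cM m_0|\le Ct^{-5/2}m_0$.
\end{lemma}

\begin{proof}
Let $\ell:=\ln m_0=\ln c+2\kappa\ln y+\theta$. Since $y\ge r$, we have
$\theta_z=O(r^{-4})$ and $\theta_t,\theta_{zz}=O(r^{-5})$. Using
$t-z^2=y(2r-y)$, we find
\begin{align*}
\ell_t&=-2\kappa r-\frac{3\kappa-1}{2r^2}+\frac{\kappa}{ry}+O(r^{-5}),\\
(t-z^2)\,\ell_z&=2\kappa(r-z)+\frac{3\kappa-1}{2r^2}-\frac{\kappa}{ry}-\frac{4\kappa-2}{y^2},\\
\kappa^{-1}(\ell_{zz}+\ell_z^2)&=\frac{4\kappa-2}{y^2}+O(r^{-5}).
\end{align*}
The ratio $\cM m_0/m_0$ is $2\kappa z$ plus the sum of these three lines, hence
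it is $O(r^{-5})$.
\end{proof}

The last three terms of the middle line come from $\theta$, and their sum
vanishes at $y=2r$, as it would for any smooth correction. The cancellation at
that point therefore forces the factor $r^{1-3\kappa}$ in $c$, which becomes
$t^{-3\kappa/2}$ in $p$.

\begin{proof}[Proof of Proposition \ref{p:interior}]
The derivatives of $\chi$ are supported on $[0,1]$, so by Lemma \ref{l:approx}
$$
|\cM m|\le Ct^{-5/2}m+Ct\,m_0\mathbf 1_{\{0\le z\le1\}} .
$$
For $0\le z\le1$ and $x<z$ we have
$$
m_0(t,z)\le Cm(t,z+1),\quad e^{W(t,z)}\le Ce^{-\kappa t}e^{W(t,z+1)},\quad
(z-x)^\kappa\le(z+1-x)^\kappa .
$$
Shifting $z$ by one therefore shows
$\cK(m_0\mathbf 1_{\{0\le z\le1\}})\le Ce^{-\kappa t}G$. By Lemma
\ref{l:identity} and the positivity of $\cK$, there is a constant $C_0$ with
\begin{equation}\label{AG}
|\cA G|\le C_0\,t^{-5/2}\,G .
\end{equation}

Lemma \ref{l:tails} gives the stated continuity and regularity of $h$, and
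allows us to differentiate \eqref{defh} under the integral. It also shows that
$bG+\kappa^{-1}G_x\to-f(t)$ as $x\to\infty$. Hence
$$
\cL h=-f(t)+\int_x^\infty G_t(t,w)\,dw-\big(bG+\kappa^{-1}G_x\big)(t,x)
=\int_x^\infty(\cA G)(t,w)\,dw .
$$
The claim follows from \eqref{AG} and $\int_x^\infty G(t,w)\,dw\le h(t,x)$.
\end{proof}

\section{At the boundary}\label{s:boundary}

\begin{proof}[Proof of Proposition \ref{p:boundary}]
{\bf The value at $+\infty$.} We have $p=f/(2\kappa r)$, and differentiating
the formula for $p$ gives $-p'=(1+\frac34t^{-3/2})f$. Integration over
$[t,\infty)$ yields
$$
h(t,\infty)=\int_t^\infty f(s)\,ds=p(t)\big(1+O(t^{-3/2})\big).
$$
In particular, this term of \eqref{defh} is exponentially small.

\medskip
\noindent{\bf The values at $0$ and $-\infty$.} Substitute $x=r\xi$,
$z=r\zeta$ and set $\lambda:=\kappa r^3$. Since $e^\theta=1+O(1/\lambda)$ and
$c(t)\,r^{3\kappa+2}=\lambda e^{-4\lambda/3}/(8^\kappa\pi)$,
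\begin{equation}\label{laplace}
\int_\R G(t,x)\,dx=\big(1+O(1/\lambda)\big)\,\frac{\lambda}{8^\kappa\pi}
\iint_D\chi(r\zeta)\,g\;e^{\lambda(\Psi-4/3)}\,d\xi\,d\zeta ,
\end{equation}
where $D:=\{\zeta\ge0,\ \xi\le\zeta\}$ and
$$
g:=(\zeta-\xi)^\kappa(1+\zeta)^{2\kappa},\qquad
\Psi:=\int_\xi^\zeta(1-s^2)\,ds .
$$
The difference $4/3-\Psi$ is the integral of $|1-s^2|$ over the symmetric
difference of $[\xi,\zeta]$ and $[-1,1]$. So it vanishes only at
$(\xi,\zeta)=(-1,1)$, and it is at least some $\delta>0$ outside the square
$U:=[-\frac32,-\frac12]\times[\frac12,\frac32]$.

The integral $\iint_D g\,e^{\kappa\Psi}$ is finite. Indeed, its part over
$\zeta\ge1$ is at most $C\int_\R G(1,x)\,dx$, and on the remaining part $\Psi$
tends to $-\infty$ cubically in $\xi$. On $D\setminus U$ we have
$$
e^{\lambda(\Psi-4/3)}\le e^{-\delta(\lambda-\kappa)}\,e^{\kappa(\Psi-4/3)},
$$
so this region contributes $O(\lambda e^{-\delta\lambda})$ to \eqref{laplace}.
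It contains all points of $D$ with $\xi\ge0$, and thus $h(t,0)\to0$.

On $U$ the function $g$ is smooth, and $\chi(r\zeta)=1$ once $r\ge2$. At
$(-1,1)$ we have $g=8^\kappa$, and the Hessian of $\Psi$ is $-2$ times the
identity. By Laplace's method the integral over $U$ equals
$8^\kappa\pi\lambda^{-1}(1+O(1/\lambda))$. Therefore \eqref{laplace} is
$1+O(t^{-3/2})$, and so is $h(t,-\infty)$.
\end{proof}

\begin{rem}
One can dispense with \eqref{dich}, so that the only input is \eqref{rep}, as
in \citet{DV}. The bounded processes $M^\pm$ converge almost surely, so it is
enough to know that on $\{T=\infty\}$ the path is nonnegative at arbitrarily
large times. Let $V$ be the even $C^2$ function with $V(0)=0$ and
$V'(y)=\kappa\int_0^y e^{W(1,y)-W(1,s)}ds$ for $y\ge0$. It is bounded because
$V'(y)=O(y^{-2})$, and it satisfies $\kappa^{-1}V''+(y^2-1)|V'|=1$. For $x\le0$
and $y=x+r$ we have $r-x\ge|y|$ and $yV'(y)\ge0$, so
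$$
\cL\big[V(x+r)\big]=\kappa^{-1}V''(y)+V'(y)\Big(y(r-x)+\frac1{2r}\Big)\ge1 .
$$
By It\^o's formula, from any negative position at any time $t\ge1$ the
diffusion reaches $0$ or blows up in expected time at most $\sup V$. The Markov
property at integer times gives the claim.
\end{rem}

\begin{thebibliography}{99}

\bibitem[Baslingker(2026)]{Bas}
J.~Baslingker (2026). Optimal upper tail estimates for the edge eigenvalues of
$\beta$-ensembles. arXiv:2610.11239.

\bibitem[Baslingker et~al.(2025)]{BBBK}
J.~Baslingker, R.~Basu, S.~Bhattacharjee and M.~Krishnapur (2025). Optimal tail
estimates in $\beta$-ensembles and applications to last passage percolation.
\emph{Probab. Math. Phys.} \textbf{6}, 1379--1442.

\bibitem[Bloemendal and Vir\'ag(2013)]{BV}
A.~Bloemendal and B.~Vir\'ag (2013). Limits of spiked random matrices I.
\emph{Probab. Theory Related Fields} \textbf{156}, 795--825. arXiv:1011.1877.

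\bibitem[Borot and Nadal(2012)]{BN}
G.~Borot and C.~Nadal (2012). Right tail asymptotic expansion of Tracy-Widom
beta laws. \emph{Random Matrices Theory Appl.} \textbf{1}, 1250006.
arXiv:1111.2761.

\bibitem[Dumaz and Vir\'ag(2013)]{DV}
L.~Dumaz and B.~Vir\'ag (2013). The right tail exponent of the Tracy-Widom
$\beta$ distribution. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
\textbf{49}, 915--933. arXiv:1102.4818.

\bibitem[Forrester(2012)]{Forrester}
P.~J. Forrester (2012). Spectral density asymptotics for Gaussian and Laguerre
$\beta$-ensembles in the exponentially small region. \emph{J. Phys. A}
\textbf{45}, 075206. arXiv:1111.1350.

\bibitem[Frisch and Lloyd(1960)]{FL}
H.~L. Frisch and S.~P. Lloyd (1960). Electron levels in a one-dimensional
random lattice. \emph{Phys. Rev.} \textbf{120}, 1175--1189.

\bibitem[Halperin(1965)]{Halperin}
B.~I. Halperin (1965). Green's functions for a particle in a one-dimensional
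random potential. \emph{Phys. Rev.} \textbf{139}, A104--A117.

\bibitem[Nagoya(2012)]{Nagoya}
H.~Nagoya (2012). Realizations of affine Weyl group symmetries on the quantum
Painlev\'e equations by fractional calculus. \emph{Lett. Math. Phys.}
\textbf{102}, 297--321.

\bibitem[Ram\'{\i}rez et~al.(2011)]{RRV}
J.~Ram\'{\i}rez, B.~Rider and B.~Vir\'ag (2011). Beta ensembles, stochastic
Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} \textbf{24},
919--944.

\bibitem[Rumanov(2015)]{Rumanov}
I.~Rumanov (2015). Classical integrability for beta-ensembles and general
Fokker-Planck equations. \emph{J. Math. Phys.} \textbf{56}, 013508.
arXiv:1306.2117.

\bibitem[Tracy and Widom(1994)]{TW1}
C.~A. Tracy and H.~Widom (1994). Level-spacing distributions and the Airy
kernel. \emph{Comm. Math. Phys.} \textbf{159}, 151--174.

\bibitem[Tracy and Widom(1996)]{TW2}
C.~A. Tracy and H.~Widom (1996). On orthogonal and symplectic matrix ensembles.
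\emph{Comm. Math. Phys.} \textbf{177}, 727--754.

\end{thebibliography}
\end{document}
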